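# The Density Formula and Its Tight Bounds: Counting Sides of Large Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Klemz, Knorr, Reddy, Schröder, and Ueckerdt used their Density Formula to bound the number of edges by $5n-10$ in non-homotopic 1-bend RAC-drawings, by $10n-19$ in non-homotopic 2-bend RAC-drawings, and by $5n-10$ in simple fan-crossing drawings. We give short, self-contained proofs of the formula and of these bounds at full strength. All three bounds come from one count along the boundaries of the cells of size at least five. For fan-crossing drawings, the earlier proof needs an orientation of edge-segments, a planarity argument, and an injection from cells to crossings. We replace all of this by following one edge from end to end.

## 1 Introduction

Euler's Formula limits the number of edges in a drawing without crossings. If crossings are permitted but restricted, the number of edges often remains linear, but the right constant is harder to find. Kaufmann et al. [4] approached this problem with the *Density Formula*, an identity for the numbers of vertices, edges, and crossings and the sizes of the cells of a drawing. Its main consequences are tight bounds for RAC-drawings and for fan-crossing drawings. They obtain these by two separate arguments, each of which compares the number of small cells with the number of crossings.

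**Our Contribution.** We reprove the formula and both of these theorems. The formula already has a short proof, which we merely trim by counting corners. The real simplification is in the theorems, where we count the boundaries of the *large* cells.

If there is no cell of size three, Euler's Formula shows that the cells of size at least five have total size at most $20n-40$. One part of their boundaries always contributes at least $2|E|$. We call the remaining sides *spare*. To get $|E|\le 5n-10$, it therefore suffices to find two spare sides per edge. Corollary 3.3 states this precisely and also allows cells of size three.

### Applications

**$k$-Bend RAC-Drawings.** In these plane drawings, edges are polylines with at most $k$ bends each, and they cross only at right angles. In Section 4 we obtain the bounds $5n-10$ for $k=1$ and $10n-19$ for $k=2$ of [4, Theorem 4.2]. The first is tight [3], and the second is tight up to an additive constant [4]. The geometric input is the same as in [4], but neither crossings nor quadrilaterals have to be counted.

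**Fan-Crossing Drawings.** Here all edges that cross a given edge must have a common endpoint. The tight bound $5n-10$ goes back to the work of Kaufmann and Ueckerdt [5] on the subclass of fan-planar drawings. Gaps in their proof are described in [4].

The two closest proofs are those of [1] and [4]. Ackerman and Keszegh [1] treat a slightly wider class of drawings by several rounds of discharging, with case analyses for quadrilaterals, pentagons, and hexagons. Kaufmann et al. [4] orient the sides of certain quadrilaterals and check that this is consistent. They then exclude cyclic orientations using the planar embedding of $K_{3,3}-e$, and verify in four cases that a resulting map from cells to crossings is injective. Section 5 needs none of these steps, and it yields the refined bound of [4, Theorem 5.2].

## 2 Terminology and Notation

Graphs are finite and loopless, and parallel edges are allowed. We write $G=(V,E)$ and $n=|V|$. In a *drawing* $\Gamma$, vertices are distinct points and edges are simple arcs with no vertex in their interior. The interiors of edges meet in finitely many points, each a proper crossing of exactly two edges. Drawings lie on the sphere, and for a plane drawing we add a point at infinity. We write $\mathcal X$ for the set of crossings, $E_x$ for the crossed edges, and $E_p$ for the uncrossed edges.

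A drawing is *simple* if no two edges share more than one point. A *lens* is a region bounded by a simple closed curve made of two arcs, each contained in an edge. A drawing is *non-homotopic* if it has no *empty* lens, that is, no lens whose interior is free of vertices and crossings. Simple drawings are non-homotopic.

The crossings cut the edges into *segments*. A segment is *inner* if both of its ends are crossings, and *outer* otherwise. The segments form a plane graph on $V\cup\mathcal X$, and $\Gamma$ is *connected* if this graph is. Its faces are the *cells*, and $\mathcal C$ is the set of cells.

Let $\Gamma$ be connected with at least one edge. The boundary walk of a cell alternates between *sides* (occurrences of segments) and *corners* (occurrences of vertices or crossings). Each segment gives two sides, possibly of the same cell. The *size* $\|c\|$ of a cell $c$ is its number of sides plus its number of vertex-corners. Since $c$ has as many sides as corners,

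$$\|c\| = 2\cdot\#\{\text{vertex-corners of }c\}+\#\{\text{crossing-corners of }c\}. \tag{1}$$

A cell is *small* if its size is at most $4$, and *large* otherwise.

**Observation 2.1.** *In a connected non-homotopic drawing with $n\ge3$, each small cell is*

- *a **0-triangle**, with three crossing-corners and size 3,*
- *a **1-triangle**, with one vertex-corner, two crossing-corners, and size 4, or*
- *a **square**, with four crossing-corners and size 4.*

*Proof.* No segment is a closed curve, so no cell has just one corner. A cell with two corners is either an empty lens or is bounded by one segment traversed twice. In the latter case that segment is the whole drawing and $n=2$. So every cell has at least three corners, and (1) leaves only the listed options. ∎

The inner segment of a 1-triangle is its *base*, and its two outer segments are its *legs*. Let $T_0$ and $T_1$ be the numbers of 0-triangles and 1-triangles. We call both kinds of cells *triangles*.

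## 3 The Density Formula and Large Cells

We first prove the formula and then derive the inequality that both applications use.

**Lemma 3.1** (Density Formula [4]). *For all real $t$, every connected drawing with at least one edge satisfies*

$$|E| = t(n-2)-\sum_{c\in\mathcal C}\Big(\frac{t-1}{4}\|c\|-t\Big)-|\mathcal X|.$$

*Proof.* Put $m=|E|+|\mathcal X|$. There are $2|E|$ vertex-corners and $4|\mathcal X|$ crossing-corners, so $\sum_c\|c\|=4m$ by (1). Euler's Formula, with $n+|\mathcal X|$ nodes and $|E|+2|\mathcal X|$ segments, gives $|\mathcal C|=m-(n-2)$. Hence the sum in the statement equals $(t-1)m-t|\mathcal C|=t(n-2)-m$. ∎

From now on, $\Gamma$ is connected and non-homotopic, and $n\ge3$. The two counts in the last proof also give

$$\sum_{c\in\mathcal C}(\|c\|-4)=4n-8. \tag{2}$$

The small cells contribute $-T_0$ to this sum. Put $\sigma=\sum_{c\text{ large}}(\|c\|-5)\ge0$. As $\|c\|=5(\|c\|-4)-4(\|c\|-5)$, we get

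$$\sum_{c\text{ large}}\|c\| = 20n-40+5T_0-4\sigma. \tag{3}$$

A side of a large cell is *blocked* if its segment is inner and the cell across that segment is small. All other sides of large cells are *spare*. Let $s$ be the number of spare sides.

**Lemma 3.2.** *At least $T_1+3T_0$ sides are blocked.*

*Proof.* The triangles have $T_1+3T_0$ sides on inner segments. Walk out of a triangle through one of these sides, and whenever the walk enters a square, leave through the opposite side.

Let $z$ be the corner of the triangle opposite the starting side, and let $e\ne e'$ be the edges forming this corner. The walk runs between $e$ and $e'$ and advances along both, away from $z$, by one segment per cell. So it eventually enters a cell $c$ that is not a square. Each segment it passes through joins a crossing with $e$ to a crossing with $e'$. Such a segment is inner, and it belongs to neither $e$ nor $e'$.

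Suppose that $c$ is a triangle. Then $e$ and $e'$ meet again at the corner $z'$ of $c$ opposite the entry side. They do not meet in between, since each crossing on this part of $e$ is with an edge that the walk passes through. So the parts of $e$ and $e'$ from $z$ to $z'$ form a simple closed curve. The cells and open segments visited by the walk form a connected open set that avoids this curve and has its boundary on it. This set is an empty lens, a contradiction.

Thus $c$ is large, and the walk enters it through a blocked side. The walk can be retraced from there, so different starting sides lead to different blocked sides. ∎

**Corollary 3.3.** $\;2|E|+s\le 20n-40+2T_0-4\sigma.$

*Proof.* The large cells have $2|E|-T_1$ vertex-corners, at least $T_1+3T_0$ blocked sides, and $s$ spare sides. So their total size is at least $2|E|+3T_0+s$. Now apply (3). ∎

## 4 $k$-Bend RAC-Graphs

Right angles enter only through a bound on the number of triangles, which we prove as in [4].

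**Lemma 4.1.** *If $\Gamma$ is a $k$-bend RAC-drawing, then $T_0+T_1\le k|E_x|+1$.*

*Proof.* A bounded triangle is the interior of a simple polygon, whose exterior angles sum to $2\pi$. At least two of its three corners are right angles, so the corners contribute less than $\frac\pi2+\frac\pi2+\pi$. Hence some bend has an angle smaller than $\pi$ inside the triangle. This bend lies on a crossed edge, and it has such an angle in only one cell. Finally, only one cell is unbounded. ∎

**Theorem 4.2.** *A connected non-homotopic $k$-bend RAC-drawing with $n\ge3$ vertices has at most $5n-10$ edges if $k=1$, and at most $10n-19$ edges if $k=2$.*

*Proof.* The outer segments give $4|E_x|+2|E_p|$ sides. Exactly $2T_1$ of these belong to small cells, and the rest are spare. So Corollary 3.3 yields

$$3|E_x|+2|E_p|\le 10n-20+T_0+T_1. \tag{4}$$

By Lemma 4.1, it follows that $(3-k)|E_x|+2|E_p|\le10n-19$. For $k=2$ the left side is at least $|E|$. For $k=1$ it is the even number $2|E|$, which is therefore at most $10n-20$. ∎

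## 5 Fan-Crossing Graphs

Let $\Gamma$ be a connected simple fan-crossing drawing with $n\ge3$. For each crossed edge $f$, fix an *apex* $a(f)$, that is, a common endpoint of all edges crossing $f$. Two edges share at most one point, so we have:

$(\ast)$ *If distinct edges $e$ and $e'$ both cross $f$, then $a(f)$ is their only common point.*

In particular, no three edges cross pairwise, and hence $T_0=0$.

**Lemma 5.1.** *There are at least $2|E|$ spare sides.*

*Proof.* We assign two spare sides to each edge $e=uv$.

*Case 1: $e$ contains no base.* We show that some segment of $e$ borders only large cells, and we assign its two sides to $e$.

Suppose instead that every segment of $e$ borders a small cell. Then the first and last segments of $e$ are legs, and every inner segment of $e$ borders a square. In particular $e$ is crossed, say by $f_1,\dots,f_r$ in order from $u$ to $v$. The legs of the 1-triangle at $u$ lie on two edges that start at $u$ and cross $f_1$. So $a(f_1)=u$ by $(\ast)$, and likewise $a(f_r)=v$.

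For $i<r$, take a square bordering the segment of $e$ between $f_i$ and $f_{i+1}$. Its opposite side lies on an edge $e'$ that crosses both $f_i$ and $f_{i+1}$. We have $e'\neq e$, because $e$ crosses $f_i$ only once. So $a(f_i)=a(f_{i+1})$ by $(\ast)$. Altogether $u=a(f_1)=\dots=a(f_r)=v$, a contradiction.

*Case 2: $e$ contains a base.* Going from $u$ to $v$, let $x$ be the start of the first base on $e$, and let $\ell$ be the leg at $x$ of a 1-triangle with this base. If the cell across $\ell$ were small, it would be a 1-triangle whose base is the segment of $e$ just before $x$. This contradicts the choice of $x$. So that cell is large, and its side on the outer segment $\ell$ is spare. In the same way, the end of the last base on $e$ gives a second spare side. We assign these two sides to $e$.

No side is assigned twice. In Case 1, the segment of the side is not a leg, and $e$ is the edge containing it. In Case 2, the segment is a leg, and $e$ is the other edge through the unique crossing on that leg. ∎

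**Theorem 5.2.** *Every connected simple fan-crossing drawing with $n\ge3$ vertices satisfies*

$$|E|\le 5n-10-\sum_{c\in\mathcal C,\ \|c\|\ge5}(\|c\|-5).$$

*Proof.* Lemma 5.1, Corollary 3.3, and $T_0=0$ give $4|E|\le 2|E|+s\le 20n-40-4\sigma$. ∎

## 6 Concluding Remarks

Several ingredients above come from earlier work. Identity (2) and the walk through squares go back to Ackerman and Tardos [2]. The walk defines the wedge-neighbors of [1], and Lemma 3.2 is a variant of [4, Lemma 3.6]. Lemma 4.1 is a step in the proof of [4, Lemma 4.1], and convex bends are also charged in [3]. The apex is called the special vertex in [6], and the common endpoint of opposite sides of a square is what defines the orientation in [4]. To our knowledge, the count of spare sides and Lemma 5.1 are new.

The fan-crossing proof uses the topology of the sphere only through Euler's Formula. Indeed, in a simple drawing the lenses in Observation 2.1 and Lemma 3.2 are ruled out just because two edges cannot meet twice. So consider a simple fan-crossing drawing with $n\ge3$ on a closed surface of Euler characteristic $\chi$, in which all cells are discs. The right side of (2) becomes $4(n-\chi)$, and the same argument gives $|E|\le5(n-\chi)$.

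Inequality (4) holds for all connected non-homotopic drawings with $n\ge3$. For instance, if no edge has more than two crossings, then there are at most $|E_x|$ inner segments, each with at most one blocked side. Lemma 3.2 then gives $T_0+T_1\le|E_x|$, and (4) recovers the bound $5n-10$ for 2-planar drawings. We have not revisited the lower-bound constructions of [4] or its remaining applications, such as quasiplanar and bipartite fan-crossing drawings.
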